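# Learning Boolean Functions of Polyhedra with a Margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give distribution-free algorithms for learning an arbitrary Boolean function of $t$ polyhedra in $\mathbb R^n$, each with polynomially many facets and an inverse-polynomial margin. For constant $t$ the running time is $2^{\tilde O(\sqrt n)}$, which is optimal for statistical query algorithms up to logarithmic factors in the exponent. For general $t$ it is $2^{\tilde O(t^{7/3}n^{5/6})}$, which is subexponential up to $t=n^{1/14-\Omega(1)}$. We know of no earlier $2^{o(n)}$ bound even for a union of two such polyhedra. Both algorithms tolerate Massart noise. We also show that statistical query algorithms need time $2^{\Omega(\sqrt{nt})}$.

## 1 Introduction

Polyhedra are the basic convex concepts of learning theory, and the basic way to build a nonconvex concept is to combine several of them. This paper considers targets of the form
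$$f(x)=g\big(\mathbf 1[x\in P_1],\dots,\mathbf 1[x\in P_t]\big),$$
where $g$ is an arbitrary Boolean function and each $P_i\subseteq\mathbb R^n$ is an intersection of at most $k$ halfspaces. Unions and differences of polyhedra are the simplest examples. We have in mind $k=\mathrm{poly}(n)$ and a margin $\rho=1/\mathrm{poly}(n)$.

For $t=1$, polynomial methods [KOS04, KS08] take time exponential in $k$ or in a power of $1/\rho$. Patel and Vempala [PV26] recently removed this dependence, obtaining time $\mathrm{poly}(k,1/\varepsilon,1/\rho)\cdot\exp(O(\sqrt{n\log(1/\rho)\log k}))$. Their algorithm samples a halfspace that contains a very large set of positive examples. It therefore needs labels that certify membership in the polyhedron. The labels of a union of two polyhedra do not do this.

Other algorithms allow a general combining function and need no margin, but they pay for every halfspace. Alman, Patel and Servedio [APS26] learn any function of $K$ halfspaces in time $2^{\sqrt n(\log n)^{O(K)}}$. Lu [Lu26] sharpens this to $2^{O(\sqrt n)}$ for an intersection of two. Over the Boolean cube, Esfandiari and Hajiaghayi [EH26] agnostically learn formulas with $n^{2-\Omega(1)}$ halfspace leaves in time $2^{O(n/\log\log n)}$. None of these results gives time $2^{o(n)}$ for a union of two polyhedra with $n^2$ facets each.

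**Lower bounds.** A single polyhedron already requires about $2^{\sqrt n}$ statistical queries [KS07, Tie24, PV26]. Small departures from convexity can be much worse. Parity on $n$ bits is an intersection of at most $n$ sets, each a union of two halfspaces with small integer weights. That class therefore requires $2^{\Omega(n)}$ statistical queries. In particular, writing a union of two polyhedra as an intersection of pairwise unions does not lead to a statistical query algorithm.

**Our work.** We show that the $\sqrt n$ exponent survives under any Boolean combination of a constant number of polyhedra. Subexponential time survives for a polynomial number of them. Both results come from one procedure, which never looks at a label. It finds a region of subexponentially small mass on which all $t$ polyhedra are nearly constant.

Our results do not remove the margin assumption. They also do not improve the $2^{O(\sqrt n)}$ bound for two arbitrary halfspaces, which remains the central question in this area. For $t=1$, the bound of [PV26] has better logarithmic factors and a better dependence on $\varepsilon$.

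### 1.1 Results

Throughout, let $Q=\log_2\big(2nkt/(\rho\varepsilon)\big)$. Margin and Massart noise are defined in Section 2. Noise rate $\eta=0$ is ordinary PAC learning.

**Theorem 1.** *Let $f$ be any Boolean function of $t$ polyhedra in $\mathbb R^n$, each with at most $k$ facets and margin $\rho$ under $\mathcal D$. Let $\varepsilon,\delta,\rho\in(0,1/2)$. Given examples with Massart noise of rate $\eta$, one can find, with probability $1-\delta$, a hypothesis of error at most $\eta+\varepsilon$ in time*
$$\exp\Big(\sqrt n\cdot Q^2\cdot\big(2t\log(2nQ)\big)^{O(t)}\Big)\cdot\mathrm{poly}(\log(1/\delta)).$$

A different analysis makes the exponent polynomial in $t$.

**Theorem 2.** *Under the same assumptions, the same guarantee can be achieved in time*
$$\exp\big(O(t^{7/3}n^{5/6}Q^3)\big)\cdot\mathrm{poly}(\log(1/\delta)).$$

On $\{\pm1\}^n$, a halfspace with integer weights of magnitude at most $W$ has margin $1/(nW)$. An OR of halfspaces is the complement of a polyhedron. This gives the following consequence.

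**Corollary 3.** *Consider circuits on $\{\pm1\}^n$ whose first layer has $\mathrm{poly}(n)$ threshold gates with $\mathrm{poly}(n)$ integer weights. Suppose the second layer has $t$ AND or OR gates of unbounded fan-in, and the output is an arbitrary function of these $t$ gates. Such circuits are learnable under every distribution, to error $1/\mathrm{poly}(n)$, in time $2^{\tilde O(\sqrt n)}$ for constant $t$ and in time $2^{\tilde O(t^{7/3}n^{5/6})}$ in general.*

The next theorem is proved in Appendix A.

**Theorem 4.** *Let $1\le t\le n$. There is a distribution on $\{0,1\}^n$ and a family of XORs of $t$ polyhedra, each with at most $\sqrt n$ facets and margin $1/(6n^{3/2})$, with the following property. Any statistical query algorithm that learns the family to error $1/3$ makes $2^{\Omega(\sqrt{nt})}$ queries or uses tolerance $2^{-\Omega(\sqrt{nt})}$. This holds even if it knows the distribution.*

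Our algorithms use labels only to estimate probabilities, so this lower bound applies to them. Theorem 1 is thus tight for constant $t$, up to logarithmic factors in the exponent. For growing $t$ there is a gap between Theorems 2 and 4.

### 1.2 Technical Overview

#### 1.2.1 Overview of Theorem 1

We repeatedly reweight an unlabeled sample. Call the current distribution $m$. Our basic operation multiplies $m$ by $e^{\ell}$, where $\ell$ is a linear function that the algorithm does not know.

Suppose $\ell(x)=\langle\theta,\phi(x)\rangle$ with $\|\phi\|\le1$ and $\|\theta\|\le s$. Then a Gaussian reweighting imitates this operation with probability $e^{-O(s)}$. Related Gaussian arguments appear in [Rot14, APS26, Lu26], and our calculation is the one behind stochastic localization [Eld13]. After whitening and outlier removal, as in [BFKV98, DV04], a linear function of root mean square $1$ has $s=O(\sqrt n)$. This is the source of the exponent.

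If some facet of $P_i$ is noticeably violated, we tilt toward its violated side, doubling the tilt and whitening as we go. The margin bounds the number of doublings. We end with a multiple $\ell$ of the facet function that is nonpositive on $P_i$ and satisfies $m(e^{-\ell})\le e^{-G}$, for a moderately large *gain* $G$. This inequality certifies that $m$ has left $P_i$.

The difficulty is that leaving a second polyhedron can take us back into the first. The tilt may be as large as $e^{\sqrt n}$ on a few points, so even a tiny error can take over the distribution. The works [APS26, Lu26] alternate among a fixed small set of halfspaces. Here each return may expose a new facet, so the measure of progress cannot refer to particular facets.

We use the gain itself. Suppose that settling the other polyhedra, by tilts with sum $L$, destroys a certificate of gain $G$. Then $L\ge G/2$ on a noticeable set. We amplify the largest summand of $L$ and undo the other tilts. This gives a certificate of gain $2G$, for a different polyhedron. A gain is bounded by the size of its tilt, so only logarithmically many such replacements occur at each of the $t$ levels of recursion.

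#### 1.2.2 Overview of Theorem 2

To avoid the recursion, we keep all current tilts in one sum $L$ and track $m(e^{-L})$. Leaving a polyhedron reduces this potential by a large factor. Undoing a tilt whose certificate has failed increases it by a much smaller factor. This local search is modeled on Bang's proof of the plank theorem [Ban51].

Running the search to the end could take about $t\sqrt n$ steps, each costing $\sqrt n$. We stop it once the potential falls to $e^{-2H}$. At that point some tilt is at least $H/t$ on a noticeable set. Such a large value can be detected by a crude random guess of the facet, with an extremely small rate of false detections. Restricting to the detected points settles that polyhedron permanently. Balancing the search against the guess gives $H\approx n^{1/3}$ and total cost about $n^{5/6}$.

## 2 Preliminaries

**Notation.** For a distribution $m$, we write $m(F)$ for the expectation of a function $F$ and $m(N)$ for the probability of a set $N$. The matrix $\Sigma^+$ is the pseudoinverse of $\Sigma$. Running times count real arithmetic operations, including exponentials, matrix square roots and Gaussian draws.

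### 2.1 PAC Learning

The learner receives independent pairs $(x,y)$ with $x\sim\mathcal D$. Under *Massart noise of rate* $\eta<1/2$, we have $\Pr[y\ne f(x)\mid x]\le\eta$ for every $x$. The error of a hypothesis $h$ is $\Pr[h(x)\ne y]$.

We use the following standard form of uniform convergence.

**Fact 5** ([VC71, BEHW89]). *Let $\mathcal R$ be the class of intersections of at most $M$ quadratic inequalities in $\mathbb R^d$, and let $B$ be a fixed event about $(x,y)$. A sample of size $\mathrm{poly}(M,d,1/\xi)\log(2/\delta)$ estimates $\Pr[x\in A\text{ and }B]$ to within $\xi$, simultaneously for all $A\in\mathcal R$, with probability $1-\delta$.*

### 2.2 Polyhedra

We use the notion of margin from [PV26].

**Definition 6 (Margin).** Let $P=\{x:w_j\cdot x\ge b_j\text{ for all }j\in[k]\}$ with $\|w_j\|=1$, and let $R=\sup_{x\in\mathrm{supp}\,\mathcal D}\|x\|$. Then $P$ has margin $\rho$ under $\mathcal D$ if every $x\in\mathrm{supp}\,\mathcal D\setminus P$ has some $j$ with $w_j\cdot x-b_j\le-\rho R$.

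Append a coordinate equal to $1$ and put $d=n+1$. The *facet functions* $\nu=(b_j-w_j\cdot x)/R$ are then linear. A facet with $|b_j|>R$ is either always satisfied or always violated on the support. In these cases we replace its function by the constant $0$ or $1$, respectively. The proofs use only the following properties, which hold on the support:

- every facet function satisfies $|\nu|\le2$;
- if $x\in P$, then $\nu(x)\le0$ for every facet function of $P$;
- if $x\notin P$, then $\nu(x)\ge\rho$ for some facet function of $P$.

An *exit function* for $P$ is a positive multiple of one of its facet functions. It is nonpositive on $P$. The *pattern* of $x$ is the vector $(\mathbf 1[x\in P_i])_{i\le t}$.

Fix a sufficiently large absolute constant $C_0$ and set
$$Z=C_0Q,\qquad \Lambda=32Z\sqrt d,\qquad \varepsilon'=\frac{\varepsilon}{2t}.$$
We say that $P_i$ is *settled* under $m$ if $m(P_i)\le\varepsilon'$ or $m(P_i)\ge1-\varepsilon'$.

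## 3 Learning Functions of Polyhedra

### 3.1 A Weak Learning Algorithm

Let $S$ be a finite multiset of points from the support, and let $\mu$ be uniform on $S$. A *state* consists of a set $E\subseteq\mathbb R^d$, a quadratic polynomial $q$, and a list of matrices called *charts*. The state defines the distribution $m\propto\mu\,\mathbf 1_E\,e^{q}$. Every chart $A$ satisfies $\|Ax\|\le1$ on the support of $m$.

> **Algorithm FindRegion$(S,C)$**
>
> Start with $E=\mathbb R^d$, $q=0$ and no charts. For up to $C+1$ steps, choose one of the four moves below uniformly. Choose its integer parameters uniformly from $\{0,\dots,C\}$ and its charts uniformly from the list. Abort if a move is undefined or $S\cap E$ becomes empty.
>
> **Whiten$(i)$.** Put $E_0=E$. For $j=0,\dots,i$, let $\Sigma_j$ be the second moment matrix of $m$ conditioned on $E_j$, and put $E_{j+1}=\{x\in E_j:x^\top\Sigma_j^+x>4d\}$. Replace $E$ by $E_i\setminus E_{i+1}$ and add the chart $(\Sigma_i^+/4d)^{1/2}$.
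>
> **Tilt$(s,r,A_1,\dots,A_r)$.** Put $\phi(x)=r^{-1/2}(A_1x,\dots,A_rx)$ and draw $z\sim\mathcal N(0,sI)$. Add $\langle z,\phi\rangle-\frac s2\|\phi\|^2$ to $q$, and intersect $E$ with $\{|\langle z,\phi\rangle|\le6s\}$.
>
> **Cut$(\tau,A)$.** Draw $z\sim\mathcal N(0,I)$ and intersect $E$ with $\{\langle z,Ax\rangle\ge\tau\}$.
>
> **Stop.** Output the regions $E\cap\{x:q(x)\ge q(x')\}$ for all $x'\in S\cap E$.

A run takes time $\mathrm{poly}(|S|,d,C)$. Each output region is an intersection of $O(C^2)$ quadratic inequalities.

**Lemma 7.** *Let $C$ be an integer at least as large as one of the two bounds*
$$\text{(i)}\ \ \sqrt n\,Q^2\big(2t\log(2nQ)\big)^{O(t)},\qquad\qquad\text{(ii)}\ \ O(t^{7/3}n^{5/6}Q^2).$$
*With probability $e^{-O(C\log C)}$, FindRegion$(S,C)$ outputs a region $A$ with $\mu(A)\ge e^{-C}/2$ on which at least a $1-\varepsilon$ fraction of the points of $S$ have the same pattern.*

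We analyze the algorithm through strategies that know the polyhedra. At each step, a *strategy* either stops or names a move, its parameters, and a set of *good* outcomes. The move has *cost* $c\ge1$ if:

- its integer parameters are at most $c$;
- the good outcomes have probability at least $e^{-c}$;
- after each good outcome, the new distribution satisfies $m'\le e^c m$ pointwise.

A strategy has cost $C$ if its costs sum to at most $C$ along every sequence of good outcomes. When we say that a move or strategy achieves a property, we mean that the property holds after good outcomes.

**Lemma 8.** *If a strategy of cost $C\ge2$ ends with all $t$ polyhedra settled, then the conclusion of Lemma 7 holds.*

*Proof.* A move of cost $c$ is specified by its type, at most two integers and at most $c$ charts. The list never has more than $C$ charts while the algorithm follows the strategy. So the algorithm selects this move and obtains a good outcome with probability at least $\frac14(C+1)^{-c-2}e^{-c}$. By induction on the remaining cost, it follows the entire strategy with probability $e^{-O(C\log C)}$.

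The final distribution has density $\omega\le e^C$ with respect to $\mu$. Let $B$ be the set of points whose pattern differs from the coordinatewise majority pattern under $m$. Then $m(B)\le t\varepsilon'=\varepsilon/2$. Writing $A_u=\{\omega>u\}$, we have
$$\int_0^{e^C}\Big(\mu(A_u)-\frac{\mu(A_u\cap B)}{\varepsilon}\Big)\,du=1-\frac{m(B)}{\varepsilon}\ge\frac12 .$$
The integrand is therefore at least $e^{-C}/2$ for some $u$. This $A_u$ has the required properties, and it agrees on $S$ with an output region. ∎

### 3.2 The Three Moves

A linear function $\ell$ has *size at most* $\lambda$ if $\ell(x)=\langle\theta,Ax\rangle$ on the support of $m$, for some listed chart $A$ and some $\|\theta\|\le\lambda$. This implies $|\ell|\le\lambda$ on the support. Supports only shrink, so a bound on size stays valid after later moves.

We use one fact about Gaussians. Let $\mathbb P=\mathcal N(0,sI)$, and let $\mathbb Q$ be a mixture of distributions $\mathcal N(v,sI)$ with $\|v\|\le a$. The density of each component with respect to $\mathbb P$ has second moment at most $e^{a^2/s}$. By convexity the same holds for $\mathbb Q$. Cauchy–Schwarz then gives, for every event $B$,
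$$\mathbb P(B)\ge e^{-a^2/s}\,\mathbb Q(B)^2. \tag{1}$$

**Lemma 9 (Whitening).** *Let $m(N)>0$. There is a move of cost $O(\log(2/m(N)))$ after which:*

1. *$m'(N)\ge m(N)/2$;*
2. *$m'(F)/m'(N)^2\le4\,m(F)/m(N)^2$ for every $F\ge0$;*
3. *every linear function $\ell$ has size at most $2\sqrt d\,\ln\big(e+4\,m(e^{|\ell|})/m(N)^2\big)$.*

*Proof.* The mean of $x^\top\Sigma_j^+x$ on $E_j$ is at most $d$. Markov's inequality gives $m(E_j)\le4^{-j}$, so the sets $D_j=E_j\setminus E_{j+1}$ partition the finite support. Choose $i$ such that
$$m(N\cap D_i)\ge2^{-i-1}m(N).$$
Since $m(D_i)\le4^{-i}$, we have $2^i\le2/m(N)$, and hence $m(D_i)\ge m(N)^2/4$. Thus Whiten$(i)$ has the stated cost.

We have $m'(N)\ge2^{i-1}m(N)$, which proves the first claim. The second follows from
$$\frac{m'(F)}{m'(N)^2}\le\frac{m(F)\,m(D_i)}{m(N\cap D_i)^2}\le\frac{4\,m(F)}{m(N)^2}.$$

The points of $S\cap E_i$ lie in the range of $\Sigma_i$. In the new chart, $\ell$ therefore has size at most $\big(4d\,\mathbb E_m[\ell^2\mid E_i]\big)^{1/2}$. The function $u\mapsto\ln^2(e+u)$ is concave for $u\ge0$. So Jensen's inequality gives
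$$\mathbb E_m[\ell^2\mid E_i]\le\ln^2\big(e+m(e^{|\ell|})/m(E_i)\big).$$
The third claim follows since $m(E_i)\ge m(N)^2/4$. ∎

**Lemma 10 (Tilting).** *Let $\ell$ be a sum of $r$ linear functions, each of size at most $\lambda$, where $\lambda\ge1$. Put $\tilde m\propto m\,e^\ell$. Fix $F\ge0$ and a set $N$ with $m(N)>0$. There is a move of cost $O(r\lambda+\log(1/m(N)))$ after which*
$$m'(N)\ge\frac{\tilde m(N)}{16},\qquad\frac{m'(F)}{m'(N)}\le16\,\frac{\tilde m(F)}{\tilde m(N)}.$$
*In particular, taking $N=S$ gives*
$$m'(F)\le16\,\frac{m(e^\ell F)}{m(e^\ell)}. \tag{2}$$

*Proof.* Use Tilt with the $r$ charts that witness the sizes, and with $s=\lceil r\lambda\rceil$. On the support, $\|\phi\|\le1$ and $\ell=\langle\theta,\phi\rangle$ for some $\|\theta\|\le s$. Put
$$W_z(x)=e^{\langle z,\phi(x)\rangle-s\|\phi(x)\|^2/2},\qquad p(z)=e^{\langle z,\theta\rangle/s-\|\theta\|^2/(2s)}.$$
The density of $\mathcal N(\theta+s\phi(x),sI)$ with respect to $\mathbb P=\mathcal N(0,sI)$ is $p(z)W_z(x)e^{-\ell(x)}$.

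Define $\mathbb Q$ by drawing $x$ from $\tilde m$ conditioned on $N$, and then $z\sim\mathcal N(\theta+s\phi(x),sI)$. Write $Y=m(e^\ell\mathbf 1_N)$. Under $\mathbb Q$, the density of $z$ with respect to $\mathbb P$ is $p(z)\,m(W_z\mathbf 1_N)/Y$. The law of $x$ given $z$ is proportional to $m\,W_z\mathbf 1_N$. For every $F_0\ge0$ it follows that
$$\mathbb E_{\mathbb Q}\left[\frac{m(W_zF_0)}{m(W_z\mathbf 1_N)}\right]=\frac{m(e^\ell F_0)}{Y}=\frac{\tilde m(F_0)}{\tilde m(N)}. \tag{3}$$

Let $T_z=\{x:|\langle z,\phi(x)\rangle|\le6s\}$. Each of the following four statements fails with $\mathbb Q$-probability at most $1/8$.

- The ratio inside (3), for $F_0=F$, is at most $8$ times its mean. This is Markov's inequality.
- The same holds for $F_0=1$.
- $m(W_z\mathbf 1_N)\ge Y/8$. Indeed, where this fails, the density of $z$ is at most $p(z)/8$, and $p$ is a probability density.
- $m(W_z\mathbf 1_{N\cap T_z})\ge\frac12m(W_z\mathbf 1_N)$. Indeed, given $x$, the variable $\langle z,\phi(x)\rangle$ has mean in $[-s,2s]$ and variance at most $s$. So $\mathbb Q(x\notin T_z)\le1/16$ by Chebyshev's inequality. Apply Markov's inequality to the conditional probability of this event given $z$.

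Call $z$ good if all four hold. By (1) with $a=2s$, the good outcomes have $\mathbb P$-probability at least $e^{-4s}/4$.

For good $z$, the distribution $m'\propto m\,W_z\mathbf 1_{T_z}$ satisfies both claimed inequalities, by the first, second and fourth statements. Also $W_z\mathbf 1_{T_z}\le e^{6s}$, and its mean under $m$ is at least $Y/16\ge e^{-s}m(N)/16$. Hence $m'\le16e^{7s}m/m(N)$. ∎

**Lemma 11 (Cutting).** *Let $\ell$ have size at most $\lambda$, and suppose that $m(\ell\ge h)\ge\alpha$, where $h,\alpha>0$. For every $\beta\ge3$ there is a move of cost $O(\beta\lambda^2/h^2+\log(2/\alpha))$ after which*
$$m'\le\frac2\alpha\,m,\qquad m'(\ell\le0)\le\frac8\alpha\,e^{-\beta}.$$

*Proof.* Write $\ell=\langle\theta,Ax\rangle$ and use Cut$(\tau,A)$ with $\tau=\lceil\sqrt{2\beta}\rceil$. The hypotheses imply $h\le\lambda$, so $\tau$ is within the stated cost.

Let $\mathbb Q=\mathcal N(2\tau\theta/h,I)$. Under $\mathbb Q$, a point with $\ell\ge h$ is discarded with probability at most $e^{-\beta}\le1/8$. A point with $\ell\le0$ is kept with probability at most $e^{-\beta}$.

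By Markov's inequality, with $\mathbb Q$-probability at least $1/2$ the cut keeps half of the mass of $\{\ell\ge h\}$ and at most $4e^{-\beta}$ mass from $\{\ell\le0\}$. These outcomes give the claims. By (1), their probability under $\mathcal N(0,I)$ is at least $\frac14e^{-4\tau^2\lambda^2/h^2}$. ∎

### 3.3 Leaving One Polyhedron

The next lemma is the only place where the margin is used. The arbitrary function $F$ will carry the certificates obtained for other polyhedra.

**Lemma 12.** *Suppose that $P_i$ is not settled under $m$, and let $F\ge0$. There is a strategy of cost $O(Z\Lambda)$ that ends with a distribution $m'$ and an exit function $\ell$ for $P_i$, of size at most $\Lambda$, such that*
$$m'(Fe^{-\ell})\le e^{-Z/2}\,m(F).$$

*Proof.* If $m(F)=0$, then $F$ vanishes on every later support. Otherwise scale $F$ so that $m(F)=1$. In both cases put $\bar F=1+F$. It suffices to reach $m'(\bar Fe^{-\ell})\le e^{-Z/2}$.

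Since $P_i$ is not settled, it has a facet function $\nu$ for which $N=\{\nu\ge\rho\}$ has mass at least $\sigma=\varepsilon'/k$. We proceed in stages $j=0,1,\dots$, writing $m$ for the current distribution. At the start of stage $j$ we have $\ell=2^j\nu$ and maintain
$$m(\bar Fe^{-\ell})\le K_j\,m(N)^2,\qquad K_j=2e^2\sigma^{-2}\cdot1024^j. \tag{4}$$
For $j\ge1$ we also maintain that $\ell$ has size at most $\Lambda/2$. Inequality (4) holds at stage $0$ because $|\nu|\le2$.

We will see that $j\le J=\lceil\log_2(2Z/\rho)\rceil$. For large $C_0$, we have $J\le Z$ and $K_J\le e^{Z/4}$.

*Case 1: $m(e^\ell)\ge e^Z$.* This cannot happen at stage $0$, so $\ell$ has size at most $\Lambda/2$. Tilt by $\ell$. By (2) and (4),
$$m'(\bar Fe^{-2\ell})\le16\,\frac{m(\bar Fe^{-\ell})}{m(e^\ell)}\le16e^{-3Z/4}\le e^{-Z/2}.$$
We stop with the exit function $2\ell$.

*Case 2: $m(e^\ell)<e^Z$.* Jensen's inequality gives $m(e^{-\ell})\ge e^{-Z}$. Together with (4) and $\bar F\ge1$, this yields
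$$m(N)\ge e^{-Z},\qquad m(e^{|\ell|})\le2e^Z.$$
Moreover $e^Z>m(e^\ell)\ge e^{2^j\rho}e^{-Z}$, so $2^j<2Z/\rho$ and $j<J$.

Apply Lemma 9, and call the result $m_1$. It satisfies $m_1(N)\ge e^{-Z}/2$, and it satisfies (4) with $4K_j$ in place of $K_j$. The function $\ell$ now has size at most
$$2\sqrt d\,\ln(e+8e^{3Z})\le8Z\sqrt d=\Lambda/4.$$

Next apply Lemma 10 to $\ell$, the set $N$ and the function $\bar Fe^{-2\ell}$. Since $N$ is an upper level set of $\ell$, the tilted distribution has $\tilde m(N)\ge m_1(N)$. Since $\ell\ge0$ on $N$,
$$\frac{\tilde m(\bar Fe^{-2\ell})}{\tilde m(N)}=\frac{m_1(\bar Fe^{-\ell})}{m_1(e^\ell\mathbf 1_N)}\le\frac{m_1(\bar Fe^{-\ell})}{m_1(N)}.$$
The two conclusions of Lemma 10 therefore give
$$\frac{m'(\bar Fe^{-2\ell})}{m'(N)^2}\le256\,\frac{m_1(\bar Fe^{-\ell})}{m_1(N)^2}\le1024K_j.$$
This establishes the invariants for stage $j+1$.

Each stage costs $O(\Lambda)$, and there are at most $Z+1$ stages. ∎

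### 3.4 Proof of Lemma 7(i)

Put $\Lambda_j=(6t)^{j-1}\Lambda$ and $b=1+\lceil\log_2\Lambda_t\rceil$.

**Lemma 13.** *Let $I\subseteq[t]$ have $j$ elements, let $m$ be the distribution of any state, and let $F\ge0$. There is a strategy of cost $C_j$ that ends with a distribution $m'$ and a function $L$ such that:*

1. *every $P_i$ with $i\in I$ is settled under $m'$;*
2. *$L$ is a sum of at most $j$ exit functions for polyhedra indexed by $I$, each of size at most $\Lambda_j$;*
3. *$m'(Fe^{-L})\le m(F)$.*

*Here $C_0=0$ and $C_j\le b\,C_{j-1}+O(Z\Lambda+bt\Lambda_j)$.*

(In this lemma $C_j$ denotes a cost, and is unrelated to the absolute constant in the definition of $Z$.)

*Proof.* We use induction on $j$. If every polyhedron indexed by $I$ is settled, take $L=0$. This covers $j=0$.

Otherwise normalize $F$ as in Lemma 12 and put $\bar F=1+F$, so that $m(\bar F)\le2$. We proceed in rounds. A round begins with an index $i\in I$, an exit function $\ell$ for $P_i$ of size at most $\Lambda_j$, and a number $G\ge Z/4$. The current distribution $m_0$ satisfies
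$$m_0(\bar Fe^{-\ell})\le e^{-G}. \tag{5}$$
Lemma 12, applied to $\bar F$ and an unsettled polyhedron, supplies the first round with $G=Z/4$.

Apply the induction hypothesis to $I\setminus\{i\}$ and the function $\bar Fe^{-\ell}$. We obtain a distribution $m_1$ that settles these polyhedra, and a sum $L_1$ of exit functions, with
$$m_1(\bar Fe^{-\ell-L_1})\le e^{-G}. \tag{6}$$
If $m_1(P_i)\le\varepsilon'$, we stop with $L=\ell+L_1$. All three conclusions hold.

Suppose instead that $m_1(P_i)>\varepsilon'$. By (6) and Markov's inequality,
$$m_1(\ell+L_1\le G/2)\le e^{-G/2}\le\varepsilon'/2.$$
Since $\ell\le0$ on $P_i$, there is a set of mass at least $\varepsilon'/2$ on which $\ell\le0$ and $L_1\ge G/2$.

At each point of this set, some summand of $L_1$ is at least $L_1/t$. So one summand $\ell^*$ has this property on a subset of mass at least $\varepsilon'/(2t)$. On that subset,
$$\psi:=6t\,\ell^*-L_1-\ell\ \ge\ 5L_1\ \ge\ 5G/2.$$

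Tilt by $\psi$. It is a sum of at most $t+1$ functions of size at most $\Lambda_j$, so this costs $O(t\Lambda_j)$. By (2) and (6), the resulting distribution $m_2$ satisfies
$$m_2\big(\bar Fe^{-6t\ell^*}\big)\le16\,\frac{m_1(\bar Fe^{-\ell-L_1})}{m_1(e^\psi)}\le\frac{32t}{\varepsilon'}\,e^{-7G/2}\le e^{-2G}.$$
Begin the next round with gain $2G$, the exit function $6t\ell^*$ and the index of its polyhedron. The size of this function is at most $6t\Lambda_{j-1}=\Lambda_j$, so sizes do not accumulate across rounds.

Finally, (5) implies $G\le\Lambda_j$, because $\bar F\ge1$ and $\ell\le\Lambda_j$. Since $G$ doubles in each round, there are at most $b$ rounds. ∎

Apply Lemma 13 to the initial state, with $I=[t]$ and $F=1$. We have $b=O(t\log(2t)+\log(2nQ))$, so
$$C_t\le Z\Lambda\,(2tb)^{O(t)}=\sqrt n\,Q^2\big(2t\log(2nQ)\big)^{O(t)}.$$
Lemma 8 completes the proof of Lemma 7(i). ∎

### 3.5 Proof of Lemma 7(ii)

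Set
$$H=Z\,t^{4/3}n^{1/3},\qquad\beta=8t^2\Lambda.$$
The strategy works in phases. It maintains a set $D\subseteq[t]$ of *finished* indices, initially empty, and the function $F=\sum_{i\in D}\mathbf 1_{P_i}$. Each phase either ends the strategy or adds one index to $D$.

**The local search.** Let $m_0$ be the distribution at the start of a phase. Put $\bar F=1+F/m_0(F)$, or $\bar F=1$ if $m_0(F)=0$.

Within the phase we keep a set of *active* indices outside $D$, initially empty. Each active $i$ has an exit function $\ell_i$ of size at most $\Lambda$. Let $L$ be the sum of these functions, and define
$$\Phi=m(\bar Fe^{-L}).$$
Initially $\Phi\le2$. While $\Phi>e^{-2H}$, apply the first of the following rules that is available.

1. If an active $i$ has $m(P_i)>\varepsilon'$, tilt by $-\ell_i$ and deactivate $i$. Here $m(e^{-\ell_i})\ge\varepsilon'$. So (2), applied to $\bar Fe^{-L+\ell_i}$, shows that $\Phi$ grows by a factor of at most $16/\varepsilon'\le e^{Z/4}$.
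2. If an inactive $i\notin D$ is not settled, apply Lemma 12 to $P_i$ and $\bar Fe^{-L}$. Activate $i$ with the resulting exit function. This multiplies $\Phi$ by at most $e^{-Z/2}$.
3. Otherwise end the strategy. Every polyhedron indexed outside $D$ is settled.

Rule 1 is never applied more often than Rule 2. After $a$ applications of Rule 2, we therefore have $\Phi\le2e^{-aZ/4}$. The search takes $O(H/Z)$ steps and costs $O(H\Lambda)$.

Throughout the search, $\Phi\le2$ and $L\le t\Lambda$. Hence
$$m(F)\le e^{t\Lambda}\,m(Fe^{-L})\le2e^{t\Lambda}\,m_0(F). \tag{7}$$

**The cut.** Suppose the search reaches $\Phi\le e^{-2H}$. Then $m(L\le H)\le e^{-H}\le1/2$. So some active $i$ satisfies
$$m(\ell_i\ge H/t)\ge\frac1{2t}.$$
Apply Lemma 11 to $\ell_i$, with $h=H/t$ and $\alpha=1/(2t)$. It gives
$$m'\le4t\,m,\qquad m'(P_i)\le16t\,e^{-\beta}, \tag{8}$$
at cost $O(t^4\Lambda^3/H^2+\log(2t))$. Add $i$ to $D$ and start a new phase from $m'$, with no active indices.

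**Finished polyhedra stay settled.** Let $e_p$ be the value of $m(F)$ just after the $p$-th cut, with $e_0=0$. Put $\kappa=16t\,e^{t\Lambda}$. By (7) and (8),
$$e_{p+1}\le\frac\kappa2\,e_p+16t\,e^{-\beta}.$$
By induction, $e_p\le\kappa^pe^{-\beta}$.

There are at most $t$ cuts, so the strategy ends by Rule 3 within $t+1$ phases. One more application of (7), together with $\ln\kappa\le2t\Lambda$, shows that at the end
$$m(F)\le\kappa^{t+1}e^{-\beta}\le e^{-4t^2\Lambda}\le\varepsilon'.$$
Thus every polyhedron is settled. The total cost is
$$O\Big(t\big(H\Lambda+t^4\Lambda^3/H^2\big)\Big)=O(t^{7/3}n^{5/6}Q^2),$$
and Lemma 8 completes the proof. ∎

### 3.6 Boosting by Covering

We convert regions into a decision list. Covering arguments of this kind are used in [PV26] and, for Massart noise, in [DGT19].

*Proof of Theorems 1 and 2.* We achieve error $\eta+12\varepsilon$. Rescaling $\varepsilon$ then gives the stated guarantee.

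Take $C$ from the corresponding part of Lemma 7, and put $\gamma=e^{-C}/2$. Let $U$ be the set of points not yet covered, initially the whole space. Repeat the following steps.

1. Estimate $\mathcal D(U)$ to within $\varepsilon$. If the estimate is at most $2\varepsilon$, stop and label $U$ arbitrarily.
2. Draw a fresh labeled sample $S$ conditioned on $x\in U$. Take it large enough for Fact 5 to hold with $\xi=\varepsilon\gamma$, for the regions that FindRegion can output. We need this for four events $B$: the sure event, the two events that $y$ takes a given value, and $\{y\ne f(x)\}$.
3. Run FindRegion$(S,C)$ repeatedly, ignoring the labels. Among the output regions of empirical mass at least $\gamma$, choose a region $A$ and a label with the smallest empirical conditional error.
4. Append this rule to the decision list and replace $U$ by $U\setminus A$.

Let $T=\lceil(2/\gamma)\ln(1/\varepsilon)\rceil+1$. By Lemma 7, $e^{O(C\log C)}\log(T/\delta)$ runs in Step 3 suffice to find a region of empirical mass at least $\gamma$ on which a $1-\varepsilon$ fraction of $S$ has one pattern. We choose the number of runs and the sample sizes so that, with probability $1-\delta$, every search and estimate succeeds in the first $T$ iterations.

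On such a region, consider the value that $g$ assigns to the common pattern. This label has empirical conditional error at most $\eta+3\varepsilon$. Other patterns contribute at most $\varepsilon$, and by Fact 5 noise contributes at most $\eta+2\varepsilon$.

The chosen rule does at least as well. By Fact 5 again, it covers at least a $\gamma/2$ fraction of $U$, and its true conditional error is at most
$$\frac{\eta+4\varepsilon}{1-\varepsilon}\le\eta+9\varepsilon.$$
The procedure therefore stops within $T$ iterations. At that time $\mathcal D(U)\le3\varepsilon$, so the total error is at most $\eta+12\varepsilon$.

Whenever Step 2 is reached, $\mathcal D(U)\ge\varepsilon$, so rejection sampling is efficient. Since $n$ and $1/\varepsilon$ are at most $e^{O(C)}$, the total time is $e^{O(C\log C)}\,\mathrm{poly}(\log(1/\delta))$.

In part (i) of Lemma 7, the factor $\log C$ is absorbed in $(2t\log(2nQ))^{O(t)}$. In part (ii), $\log C=O(Q)$. These are the two claimed running times. ∎

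## A SQ Lower Bounds for Functions of Polyhedra

We apply the quadratic encoding of parity from [PV26, Appendix A], which follows [Tie24], separately on $t$ blocks. We use the following standard bound.

**Fact 14** ([BFJ+94]). *Suppose a class contains $M$ functions with values in $\{\pm1\}$ that are pairwise orthogonal under a fixed distribution. Any statistical query algorithm that learns the class to error $1/3$ under that distribution makes $\Omega(M^{1/3})$ queries or uses tolerance $O(M^{-1/3})$.*

*Proof of Theorem 4.* Put $b=\lfloor\sqrt{n/t}\rfloor$. Draw $tb$ uniform bits $z_a\in\{0,1\}$, divided into blocks $B_1,\dots,B_t$ of size $b$. The example $x$ lists the products $z_az_{a'}$ for all ordered pairs within a block, including $a=a'$. This uses $tb^2\le n$ coordinates, and we pad with zeros.

For $T\subseteq[tb]$, put $s_i=\sum_{a\in T\cap B_i}z_a$. Both $s_i$ and $s_i^2$ are linear functions of $x$. Define
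$$P_i=\big\{x:\ s_i^2-2js_i+j^2\ge\tfrac12\ \text{ for every odd }j\in[b]\big\}.$$
If $T\cap B_i$ is empty, take $P_i=\mathbb R^n$.

An example lies in $P_i$ exactly when $s_i$ is even. If it lies outside, it violates one inequality by $1/2$. There are at most $b\le\sqrt n$ inequalities, their normal vectors have length at most $3b^2$, and $\|x\|\le\sqrt n$. The margin is therefore at least $1/(6n^{3/2})$.

Up to a global sign, the XOR of the $t$ membership bits is the parity of $(z_a)_{a\in T}$. These $2^{tb}$ functions are pairwise orthogonal, and $tb\ge\sqrt{nt}/2$. Fact 14 completes the proof. ∎
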